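\documentclass{article}

\title{Multiplicative chaos for multiplicative functions:\\ a short proof in the $L^1$-regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Twist a Steinhaus random multiplicative function $\alpha$ by a multiplicative function $f$ for which $|f(p)|^2$ has average $\theta\in(0,1)$. Gorodetsky and Wong proved that the Euler product of $\alpha f$ defines a multiplicative chaos measure, and that truncating the product and moving off the critical line lead to the same limit. We give a short, self-contained proof, under a weaker hypothesis on $f$. Convergence, equality of the limits and absence of atoms all follow from one estimate, which comes from Young's convolution inequality and Jensen's inequality. We need no change of measure, chaining or Gaussian coupling, and no result on Gaussian multiplicative chaos.

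We also shorten the deduction of the generalised central limit theorem for the partial sums of $\alpha f$.
\end{abstract}

\section{Introduction}
Choose $\alpha(p)$ uniformly on the unit circle, independently for each prime $p$, and extend $\alpha$ to a completely multiplicative function on $\NN$. This is the Steinhaus random multiplicative function; its values $\alpha(n)$ are orthonormal. For a deterministic multiplicative $f\colon\NN\to\CC$ and $y\ge2$, put
\[
F_p(z):=\sum_{k\ge0}\frac{\alpha(p)^kf(p^k)}{p^{kz}},\qquad A_y(z):=\prod_{p\le y}F_p(z).
\]
We study the random measures on $\RR$ given by
\[
m_{y,t}(ds):=\frac{|A_y(\sigma_t+is)|^2}{\EE\left[|A_y(\sigma_t+is)|^2\right]}\,ds,\qquad \sigma_t:=\frac12\Big(1+\frac1{\log t}\Big),\qquad 3\le t\le\infty .
\]
When $t$ is finite we also allow $y=\infty$; the infinite product is discussed in Section~\ref{sec:limit}. Gorodetsky and Wong \cite[Theorem 1.1]{GW2} showed that $m_{y,\infty}$ and $m_{\infty,t}$ have a common limit throughout the subcritical regime. The purpose of this paper is to give an elementary proof of their theorem.

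As in \cite{GW2}, we write $g\in\mathbf P_\theta$ if
\begin{equation}\label{eq:P}
\pi_g(x):=\sum_{p\le x}g(p)=\theta\int_2^x\frac{du}{\log u}+\Ea(x),\qquad \Ea(x)=o\Big(\frac{x}{\log x}\Big),\qquad\int_2^\infty\frac{|\Ea(x)|}{x^2}\,dx<\infty .
\end{equation}
Using $x/\log x$ in place of the logarithmic integral gives the same class. The size of the Euler factors is measured by
\[
a_p:=\frac{|f(p)|}{p^{1/2}},\qquad b_p:=\sum_{k\ge2}\frac{|f(p^k)|}{p^{k/2}},\qquad \beta_p:=a_p^3+a_pb_p+b_p^2 .
\]

\begin{thm}\label{thm:chaos}
Suppose that $f$ is multiplicative, $|f|^2\in\mathbf P_\theta$ for some $\theta\in(0,1)$, and $\sum_p\beta_p<\infty$. There is a random Radon measure $m_\infty$ on $\RR$, with $\EE\, m_\infty(ds)=ds$, which has the following properties.
\begin{itemize}
\item[(i)] If $I$ is a bounded interval, $r\in[1,1/\theta)\cap[1,2]$ and $h\in L^r(I)$, then
\[
m_{y,t}(h)\xrightarrow[\min(y,t)\to\infty]{L^r}m_\infty(h).
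\]
This includes the two families $m_{y,\infty}(h)$ and $m_{\infty,t}(h)$. For $r=1$ one may take any $h\in L^1(\RR)$.
\item[(ii)] Almost surely, $m_\infty$ has no atoms and its support is $\RR$.
\end{itemize}
\end{thm}

\begin{rem}
In place of $\sum_p\beta_p<\infty$, it is assumed in \cite{GW2} that
\[
\sum_p\bigg[\frac{|f(p)|^3}{p^{3/2}}\log^3p+\bigg(\frac{|f(p^2)|^2}{p^2}+\sum_{k\ge3}\frac{|f(p^k)|}{p^{k/2}}\bigg)\log^2p\bigg]<\infty .
\]
This makes $a_p^3$ and $b_p^2\log^2p$ summable. Moreover $2a_pb_p\le a_p^2/\log^2p+b_p^2\log^2p$, and $a_p^2/\log^2p$ is summable by \eqref{eq:P}. Hence $\sum_p\beta_p<\infty$, and Theorem~\ref{thm:chaos} contains \cite[Theorem 1.1 and Corollary 1.2]{GW2}.
\end{rem}

The theorem applies, for example, to the indicator of sums of two squares, where $\theta=1/2$, and to the divisor functions $d_{\sqrt\theta}$.

\subsection{Application to random sums}
The measure $m_\infty$ governs the limit law of
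\[
S_x:=N(x)^{-1/2}\sum_{n\le x}\alpha(n)f(n),\qquad\text{where}\quad N(x):=\sum_{n\le x}|f(n)|^2 .
\]
The next result is \cite[Theorem 1.3]{GW2}, and we give a shorter derivation of it from Theorem~\ref{thm:chaos}.

\begin{thm}\label{thm:sum}
Suppose that $f$ is multiplicative and that
\begin{itemize}
\item[(a)] $|f|^2\in\mathbf P_\theta$ for some $\theta\in(0,1)$;
\item[(b)] $\sum_pa_p^3\log^5p<\infty$, and for some $c>0$ we have $|f(p^k)|^2\ll2^{k(1-c)}$ uniformly in $p$ and $k\ge2$.
\end{itemize}
Then $V_\infty:=\frac1{2\pi}\int_\RR|\frac12+is|^{-2}m_\infty(ds)$ lies in $(0,\infty)$ almost surely, and
\[
S_x\xrightarrow[x\to\infty]{d}\sqrt{V_\infty}\,G ,
\]
where $G\sim\Na_\CC(0,1)$ is independent of the original probability space. The convergence is stable: it holds jointly with any bounded random variable on that space.
\end{thm}

\subsection{Main ideas}
\paragraph{Construction of multiplicative chaos.}
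For $\theta<1/2$ the two approximations can be compared in $L^2$, as in \cite{GW1}. For $\theta\ge1/2$ their second moments diverge, and we know of two earlier ways around this. Both begin by replacing $|A_y|^2$ with the exponential of a random Fourier series and controlling the quotient uniformly in $s$. Gorodetsky and Wong \cite{GW2} then obtain moment bounds by chaining and a recursion over scales. They compare the approximations through an exponentially damped second moment, which they evaluate with an approximate Girsanov theorem. Hu, Kim and Kriechbaum \cite{HKK}, building on Saksman and Webb \cite{SW}, couple the series to a Gaussian one, carry the coupling off the critical line by partial summation, and apply the convergence and uniqueness theory of Gaussian multiplicative chaos. Their method also gives results that we do not pursue: the critical case $\theta=1$ (see also \cite{GW3}), the exponents $2<r<1/\theta$, and absolute continuity with respect to a Gaussian chaos.

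We work with $|A_y|^2$ itself, and show that the large primes have a small effect on $m_{y,t}(h)$, \emph{uniformly in $t$} (Proposition~\ref{prop:tail}). Different values of $t$ then have to be compared only for a fixed finite Euler product, which is continuous in $t$.

To prove the uniform bound, we reveal the primes in blocks with endpoints $y_k=\exp(2^k)$. Let $W_k$ be the density of $m_{y_k,t}$, let $h\ge0$, and consider the martingale $M_k=\int hW_k$. The conditional variance of its next step is at most a constant times
\[
\eta_kM_k^2+\iint\frac{(hW_k)(s)\,(hW_k)(s')}{1+2^k|s-s'|}\,ds\,ds',\qquad\text{where }\sum_k\eta_k<\infty .
\]
The first term can be absorbed into a convergent product. By Young's inequality, the second term raised to the power $r/2$ is at most about $2^{-k(r-1)}\int(hW_k)^r$. The mean of this expression involves $W_k$ at one point only, so no supremum over $s$ is needed. Since $\EE[W_k(s)^r]\ll2^{k\theta r(r-1)}$, that mean decays geometrically whenever $1<r<1/\theta$.

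The general scheme has a long history. Subadditivity of $u\mapsto u^{r/2}$ was used for cascades by Kahane and Peyri\`ere \cite{KP}, and geometric $L^r$ bounds for martingale increments were used for branching random walks by Biggins \cite{Big}. Closest in spirit is Lacoin's treatment of complex Gaussian chaos \cite{Lac}, which bounds the moment of order $r/2$ of a quadratic variation. For non-Gaussian fields, Junnila \cite{Jun} combines blocks of constant variance and conditional second moments with thick points and chaining. Our contribution is to observe that, with Young's inequality, one-point and two-point upper bounds suffice, and that their uniformity in $t$ identifies the limit. The construction of the measure from a positive martingale, and the zero--one law for its support, are standard; see Kahane \cite{Kah} and, in this setting, \cite{GW1}.

\paragraph{Martingale central limit theorem.}
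For Theorem~\ref{thm:sum} we keep the plan of \cite{GW2}. The sum is ordered by largest prime factor, following Harper \cite{Har}, and truncated as in the work of Najnudel, Paquette, Simm and Vu \cite{NPSV}. Its bracket process is related to $m_{y,t}$ through the theorems of Plancherel and Weierstrass. In \cite{GW2} the constant in the limit of the bracket process is computed using generalised Dickman functions and an equidistribution lemma. We avoid that computation by comparing each quadratic expression $R$ with $V_\infty\EE R$. The bracket process has mean $1$, so its limit must be $V_\infty$. Upper bounds alone then justify the truncation.

\paragraph{Notation.}
We write $\|\cdot\|_r$ for the norm of $L^r(\PP)$ and $\|\cdot\|_{L^r}$ for the norm with respect to Lebesgue measure. Test functions are Borel and are extended by zero outside their interval. We put $g:=|f|^2$ and $\Fa_y:=\sigma(\alpha(p):p\le y)$. The largest prime factor of $n$ is $P(n)$, with $P(1)=1$. Constants implied by $\ll$ and $O(\cdot)$ may always depend on $f$.

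\section{Part I: Construction of measure}\label{sec:measure}
The proof of Theorem~\ref{thm:chaos} has three stages.
\begin{itemize}
\item Sections~\ref{sec:elementary} and~\ref{sec:inequality} give two moment bounds for Euler products and an inequality for martingales.
\item Section~\ref{sec:tail} combines them into the main estimate.
\item Sections~\ref{sec:limit} and~\ref{sec:support} deduce parts (i) and (ii) of the theorem.
\end{itemize}
Fix a bounded interval $I$ and an exponent $r\in(1,2]$ with $\theta r<1$. In this section constants may depend on $f$, $I$ and $r$, but never on $t$ or $h$. Leaving $t$ out of the notation, we define for $k\ge0$
\[
w_p(s):=\frac{|F_p(\sigma_t+is)|^2}{\EE\left[|F_p(\sigma_t+is)|^2\right]},\qquad y_k:=\exp(2^k),\qquad W_k:=\prod_{p\le y_k}w_p,\qquad U_k:=\prod_{y_k<p\le y_{k+1}}w_p .
\]
The denominator of $w_p$ lies in $[1,1+a_p^2+b_p^2]$, so $0\le w_p\le(1+a_p+b_p)^2\ll1$. The $w_p$ are independent and have mean $1$, and $m_{y,t}$ has density $\prod_{p\le y}w_p$. Thus $m_{y,t}(h)$ is a martingale in $y$ for each $t$ and each $h\in L^1(\RR)$.

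\subsection{Elementary estimates}\label{sec:elementary}
\begin{lem}\label{lem:moments}
Let $\kappa_k(u):=(1+2^k|u|)^{-1}\mathbf 1_{\{|u|\le|I|\}}$. There are a constant $C$ and a summable sequence $\eta_k\ge0$, both independent of $t$, such that for $k\ge0$ and $s,s'\in I$,
\begin{align}
\EE[W_k(s)^r]&\le C\,2^{k\theta r(r-1)},\label{eq:one}\\
\EE[U_k(s)U_k(s')]&\le1+C\eta_k+C\kappa_k(s-s').\label{eq:two}
\end{align}
\end{lem}

\begin{proof}
Since $a_p$ and $b_p$ are bounded, expanding $|F_p|^2$ gives
\[
w_p(s)-1=2\Re\frac{\alpha(p)f(p)}{p^{\sigma_t+is}}+O(a_p^2+b_p).
\]
The left-hand side has mean zero and the main term is $O(a_p)$. Multiplying two such expansions, we get
\begin{equation}\label{eq:local2}
\EE[w_p(s)w_p(s')]=1+\frac{2g(p)}{p^{2\sigma_t}}\cos((s-s')\log p)+O(\beta_p).
\end{equation}
For bounded $w\ge0$ we have $w^r=1+r(w-1)+\frac12r(r-1)(w-1)^2+O(|w-1|^3)$. As $|w_p-1|^3\ll\beta_p$, the case $s=s'$ of \eqref{eq:local2} yields
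\begin{equation}\label{eq:local1}
\EE[w_p(s)^r]=1+r(r-1)\frac{g(p)}{p^{2\sigma_t}}+O(\beta_p).
\end{equation}

Next we sum over a block. By our hypotheses, the sequence
\[
\eta_k:=2^{-k}+\int_{y_k}^{y_{k+1}}\frac{|\Ea(x)|}{x^2}\,dx+\sum_{y_k<p\le y_{k+1}}\beta_p
\]
is summable. For $\Re z\ge0$ and $|z|\le1+|I|$, partial summation in \eqref{eq:P} and the substitution $\log x=2^kv$ give
\begin{equation}\label{eq:block}
\begin{split}
\sum_{y_k<p\le y_{k+1}}\frac{g(p)}{p^{1+z}}
&=\theta\int_{y_k}^{y_{k+1}}\frac{dx}{x^{1+z}\log x}+\Big[\frac{\Ea(x)}{x^{1+z}}\Big]_{y_k}^{y_{k+1}}+(1+z)\int_{y_k}^{y_{k+1}}\frac{\Ea(x)}{x^{2+z}}\,dx\\
&=\theta\int_1^2e^{-2^kzv}\,\frac{dv}v+O(\eta_k).
\end{split}
\end{equation}
Taking $z=0$ shows that $\sum_{p\le y_k}g(p)/p=k\theta\log2+O(1)$. Now \eqref{eq:one} follows by multiplying \eqref{eq:local1} over $p\le y_k$ and using $1+u\le e^u$.

For \eqref{eq:two}, take $z=2\sigma_t-1+i(s-s')$. The last integral in \eqref{eq:block} has modulus at most $1$, and at most $2/(2^k|z|)$ after an integration by parts. It is therefore $O(\kappa_k(s-s'))$. Multiplying \eqref{eq:local2} over the block gives
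\[
\EE[U_k(s)U_k(s')]\le\exp\big(O(\eta_k+\kappa_k(s-s'))\big),
\]
and \eqref{eq:two} follows because the exponent is bounded.
\end{proof}

\subsection{A martingale inequality}\label{sec:inequality}
The following lemma is an elementary substitute for the inequalities of Burkholder and Doob. The compensating product in its proof is a familiar device; compare \cite{RS}.

\begin{lem}\label{lem:martingale}
Let $(M_k,\Ga_k)_{k\ge0}$ be a real square-integrable martingale such that
\[
v_k:=\EE[(M_{k+1}-M_k)^2\mid\Ga_k]\le\lambda_kM_k^2+Y_k,
\]
where the $Y_k\ge0$ are random and the $\lambda_k\ge0$ are summable constants. Put $\Pi_k:=\prod_{j\ge k}(1+\lambda_j)$. Then for $\ell\ge n\ge0$,
\begin{equation}\label{eq:martingale}
\EE|M_\ell-M_n|^r\le(\Pi_n-1)^{r/2}\,\EE|M_n|^r+\Pi_0\sum_{k\ge n}\EE[Y_k^{r/2}].
\end{equation}
\end{lem}

\begin{proof}
For $k\ge n$ let $Q_k:=(M_k-M_n)^2+(\Pi_k-1)M_k^2$. Since $\Pi_{k+1}(1+\lambda_k)=\Pi_k$,
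\[
\EE[Q_{k+1}\mid\Ga_k]=(M_k-M_n)^2+(\Pi_{k+1}-1)M_k^2+\Pi_{k+1}v_k\le Q_k+\Pi_0Y_k .
\]
The function $u\mapsto u^{r/2}$ is increasing, concave and subadditive. Conditional Jensen's inequality therefore gives $\EE[Q_{k+1}^{r/2}]\le\EE[Q_k^{r/2}]+\Pi_0\EE[Y_k^{r/2}]$. Sum this over $n\le k<\ell$ and use $|M_\ell-M_n|^r\le Q_\ell^{r/2}$.
\end{proof}

\subsection{A uniform bound for the large primes}\label{sec:tail}
\begin{proposition}\label{prop:tail}
There is a sequence $\delta_n\to0$, depending only on $f$, $I$ and $r$, such that
\begin{equation}\label{eq:tail}
\|m_{y,t}(h)-m_{y_n,t}(h)\|_r\le\delta_n\|h\|_{L^r}
\end{equation}
for all $n\ge0$, $y\in[y_n,\infty)$, $t\in[3,\infty]$ and $h\in L^r(I)$.
\end{proposition}

\begin{proof}
By linearity we may assume that $h\ge0$. The left-hand side is non-decreasing in $y$ by the martingale property, so we may also assume that $y=y_\ell$ for some $\ell\ge n$. Let $M_k:=\int_IhW_k\,ds$. We have $W_{k+1}=W_kU_k$ with $U_k$ independent of $\Fa_{y_k}$, so \eqref{eq:two} gives
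\[
\EE[(M_{k+1}-M_k)^2\mid\Fa_{y_k}]=\iint(hW_k)(s)\,(hW_k)(s')\big(\EE[U_k(s)U_k(s')]-1\big)\,ds\,ds'\le C\eta_kM_k^2+Y_k,
\]
where
\[
Y_k:=C\iint(hW_k)(s)\,(hW_k)(s')\,\kappa_k(s-s')\,ds\,ds' .
\]
Let $q:=r/(2r-2)$, so that $q\ge1$ and $2/r+1/q=2$. For these exponents, Young's convolution inequality \cite[Theorem 4.2]{LL} states that
\[
\iint\phi(s)\phi(s')\kappa(s-s')\,ds\,ds'\le\|\phi\|_{L^r}^2\|\kappa\|_{L^q}\qquad\text{for all }\phi,\kappa\ge0.
\]
Also $\int\kappa_k^q\le\int\kappa_k\ll(k+1)2^{-k}$. Together with \eqref{eq:one}, this shows that
\[
\EE[Y_k^{r/2}]\ll\Big(\int\kappa_k^q\Big)^{r-1}\int_Ih(s)^r\,\EE[W_k(s)^r]\,ds\ll(k+1)\,2^{-k(r-1)(1-\theta r)}\,\|h\|_{L^r}^r .
\]
The right-hand side is summable in $k$, since $1<r<1/\theta$.

We now apply Lemma~\ref{lem:martingale} with $\lambda_k=C\eta_k$. As $M_0\ll\|h\|_{L^r}$, the case $n=0$ of \eqref{eq:martingale} gives $\sup_\ell\EE[M_\ell^r]\ll\|h\|_{L^r}^r$. Inserting this bound into \eqref{eq:martingale} for general $n$, we obtain
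\[
\EE|M_\ell-M_n|^r\ll\Big((\Pi_n-1)^{r/2}+\sum_{k\ge n}(k+1)\,2^{-k(r-1)(1-\theta r)}\Big)\|h\|_{L^r}^r .
\]
The factor in parentheses does not depend on $\ell$, $t$ or $h$, and it tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{Martingale construction and approximation away from the critical line}\label{sec:limit}
\begin{proof}[Proof of Theorem~\ref{thm:chaos}(i)]
We first let $y\to\infty$ with $t$ fixed.

If $t<\infty$, then $A_y(\sigma_t+is)$ is a martingale in $y$ whose second moment is at most $\prod_p(1+g(p)p^{-2\sigma_t}+b_p^2)<\infty$. It converges almost surely and in $L^2$ to the infinite product $A_\infty(\sigma_t+is)$. By orthogonality, the $L^2$ error does not depend on $s$. Hence $m_{\infty,t}$ is well defined, and $m_{y,t}(h)\to m_{\infty,t}(h)$ in $L^1$ for $h\in C_c(\RR)$.

If $t=\infty$, the non-negative martingale $m_{y,\infty}(h)$ converges almost surely for each non-negative $h\in C_c(\RR)$. Using a countable dense family of test functions and the Riesz representation theorem, we see that almost surely $m_{y,\infty}$ converges vaguely to a Radon measure. We call it $m_\infty$, or $m_{\infty,\infty}$. By Proposition~\ref{prop:tail}, we again have $m_{y,\infty}(h)\to m_\infty(h)$ in $L^1$ for $h\in C_c(\RR)$.

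It follows that $\EE\,m_{y,t}(ds)=ds$ for all $y,t\le\infty$, and so
\begin{equation}\label{eq:contraction}
\|m_{y,t}(h)\|_1\le\|h\|_{L^1}\qquad\text{for all }h\in L^1(\RR).
\end{equation}
Since $C_c(\RR)$ is dense in $L^1(\RR)$, we get $m_{y,t}(h)\to m_{\infty,t}(h)$ in $L^1$ for all such $h$. By Fatou's lemma, \eqref{eq:tail} therefore holds for $y=\infty$ as well.

Now let $h\in L^r(I)$ and $y_n\le y\le\infty$. Two applications of \eqref{eq:tail} give
\[
\|m_{y,t}(h)-m_\infty(h)\|_r\le2\delta_n\|h\|_{L^r}+\|m_{y_n,t}(h)-m_{y_n,\infty}(h)\|_r .
\]
For fixed $n$, the density $W_n$ is uniformly bounded and is continuous in $\sigma_t\ge1/2$. So the last term tends to $0$ as $t\to\infty$, by dominated convergence. Letting $\min(y,t)\to\infty$ and then $n\to\infty$ proves the claim for $r>1$. This implies convergence in $L^1$ for $h\in C_c(\RR)$, and \eqref{eq:contraction} extends it to $h\in L^1(\RR)$.
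\end{proof}

\subsection{Support properties}\label{sec:support}
\begin{proof}[Proof of Theorem~\ref{thm:chaos}(ii)]
Take $t=\infty$, and let $C_n$ be a deterministic upper bound for $W_n$. By \eqref{eq:tail} with $y=\infty$, every interval $J\subset I$ satisfies $\|m_\infty(J)\|_r\le C_n|J|+\delta_n|J|^{1/r}$. Partitioning $I$ into $\ell$ intervals $J$ of equal length, we find that
\[
\EE\Big[\sup_{s\in I}m_\infty(\{s\})^r\Big]\le\sum_J\EE[m_\infty(J)^r]\le2C_n^r|I|^r\ell^{1-r}+2\delta_n^r|I| .
\]
Let $\ell\to\infty$ and then $n\to\infty$. As $I$ is arbitrary, $m_\infty$ almost surely has no atoms.

For the support, choose $n_0$ such that $a_p+b_p\le1/2$ for $p>y_{n_0}$. For these primes, $w_p$ lies between two positive constants. Given a non-empty open interval $J$ with rational endpoints, put
\[
X_n(J):=\liminf_{y\to\infty}\int_J\prod_{y_n<p\le y}w_p(s)\,ds .
\]
The event $\{X_n(J)>0\}$ is the same for all $n\ge n_0$. It is thus a tail event, and has probability $0$ or $1$. The martingale $m_{y,\infty}(J)$ converges to $m_\infty(J)$ in $L^1$, hence almost surely, so
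\[
X_{n_0}(J)\,\inf_JW_{n_0}\le m_\infty(J)\le C_{n_0}X_{n_0}(J).
\]
Since $\EE\,m_\infty(J)>0$, the upper bound shows that $X_{n_0}(J)>0$ almost surely, for all such $J$ at once.

By the lower bound and the continuity of $W_{n_0}$, it remains to check that $W_{n_0}$ does not vanish identically on any open interval. The function $A_{y_{n_0}}$ is continuous on $\Re z\ge1/2$ and holomorphic on $\Re z>1/2$. If it vanished on a segment of the boundary, it would vanish everywhere by the Schwarz reflection principle. This is impossible, as it tends to $1$ when $\Re z\to\infty$.
\end{proof}

\section{Part II: Distribution of random sums}
We now deduce Theorem~\ref{thm:sum}, whose hypotheses we assume from here on.
\begin{itemize}
\item Section~\ref{sec:classical} states the two classical results that we use.
\item Section~\ref{sec:structure} defines the truncated sum and reduces the theorem to three statements.
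\item Sections~\ref{sec:truncation}--\ref{sec:bracket} prove these statements.
\end{itemize}
Hypothesis (b) gives $b_p\ll1/p$. Since $a_pb_p\le a_p^3+b_p^{3/2}$, Theorem~\ref{thm:chaos} applies. It shows that $\EE V_\infty=1$ and that $V_\infty>0$ almost surely. We write $L:=\log x$.

\subsection{Two classical results}\label{sec:classical}
The first is the martingale central limit theorem \cite[Theorem 3.2 and Corollary 3.1]{HH}. We state it with a fourth moment condition, which implies the Lindeberg condition.

\begin{lem}\label{lem:clt}
For each $n$ let $(\xi_{n,j})_j$ be a finite sequence of real martingale differences, with respect to a filtration $(\Ga_j)_j$ that does not depend on $n$. Suppose that $\sum_j\EE[\xi_{n,j}^4]\to0$ and that $\sum_j\EE[\xi_{n,j}^2\mid\Ga_{j-1}]$ converges in probability to a finite random variable $V$. Then $\EE[Y\exp(i\sum_j\xi_{n,j})]\to\EE[Ye^{-V/2}]$ for every bounded random variable $Y$.
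\end{lem}

The second is Wirsing's theorem \cite{Wir}. It states that if $g\ge0$ is multiplicative, $\pi_g(x)\sim\theta x/\log x$ with $\theta>0$, and $g(p^k)\ll\lambda^k$ for $k\ge2$ with some $\lambda<2$, then
\[
\sum_{n\le x}g(n)\sim\frac{e^{-\gamma\theta}}{\Gamma(\theta)}\,\frac{x}{\log x}\,B(x),\qquad\text{where}\quad B(y):=\sum_{P(n)\le y}\frac{g(n)}n
\]
and $\gamma$ is Euler's constant. In our setting, \eqref{eq:P} and hypothesis (b) give
\begin{equation}\label{eq:mertens}
\sum_{p\le y}\frac{g(p)}p=\theta\log\log y+c_0+o(1),\qquad\sum_{k\ge2}\frac{k\,g(p^k)}{p^k}\ll\frac1{p^2},
\end{equation}
with $c_0$ a constant. Also $\sum_p(g(p)/p)^2<\infty$. Hence, for some $c_1,c_2>0$,
\begin{equation}\label{eq:wirsing}
B(y)\sim c_1(\log y)^\theta,\qquad N(x)\sim c_2\,xL^{\theta-1}.
\end{equation}

\subsection{Proof structure}\label{sec:structure}
Let $\eps$ be the reciprocal of an integer $\ge3$, and set $\delta:=\eps^3$ and $x_j:=x^{j\delta}$. The intervals $I_j:=(x_j,x_{j+1}]$ with $\eps\le j\delta<1-\eps$ partition $(x^\eps,x^{1-\eps}]$. Call $n\le x$ \emph{good} if $n=pm$ with $p\in I_j$ and $P(m)\le x_j$ for one of these $j$. Let $N'(x)$ be the sum of $g(n)$ over the good $n$.

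\begin{lem}\label{lem:truncation}
We have $\limsup_{x\to\infty}\big(1-N'(x)/N(x)\big)\ll\eps^\theta$, with an implied constant independent of $\eps$.
\end{lem}

Take $\eps$ so small that $N'(x)\ge N(x)/2$ for large $x$. Define
\[
\Sigma(u,y):=\sum_{m\le u,\ P(m)\le y}\alpha(m)f(m),\qquad Z_p:=N'(x)^{-1/2}\,\alpha(p)f(p)\,\Sigma(x/p,x_j)\quad\text{for }p\in I_j,
\]
and put $Z_p:=0$ for all other primes. Then $S_x':=\sum_pZ_p$ is the sum of $\alpha f$ over the good integers, normalised to have variance $1$.

\begin{lem}\label{lem:lindeberg}
For fixed $\eps$, we have $\sum_p\EE|Z_p|^4\to0$ as $x\to\infty$.
\end{lem}

\begin{proposition}\label{prop:bracket}
Fix $0<a<b<1$ and let $R_x:=\sum_{x^a<p\le x^b}g(p)|\Sigma(x/p,x^a)|^2$. Then
\[
\|R_x-V_\infty\EE R_x\|_1=o(N(x))\qquad\text{as }x\to\infty.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The bracket process $T_x:=\sum_p|Z_p|^2$ has mean $1$. Adding up Proposition~\ref{prop:bracket} over the finitely many $I_j$, we get $T_x\to V_\infty$ in $L^1$.

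Fix $\zeta\in\CC$. Each $Z_p$ is $\alpha(p)$ times a function of the values of $\alpha$ at smaller primes. So the $\Re(\bar\zeta Z_p)$ are martingale differences, with conditional variances $|\zeta|^2|Z_p|^2/2$. By Lemmas~\ref{lem:clt} and~\ref{lem:lindeberg}, for every random variable $Y$ with $|Y|\le1$,
\[
\EE\big[Ye^{i\Re(\bar\zeta S_x')}\big]\xrightarrow[x\to\infty]{}\EE\big[Ye^{-|\zeta|^2V_\infty/4}\big]=\EE\big[Ye^{i\Re(\bar\zeta\sqrt{V_\infty}G)}\big].
\]
By orthogonality and Lemma~\ref{lem:truncation}, $\|S_x-S_x'\|_2^2=2-2\sqrt{N'(x)/N(x)}\ll\eps^\theta$ for large $x$. Replacing $S'_x$ by $S_x$ thus changes the left-hand side by $O(|\zeta|\eps^{\theta/2})$. Letting $\eps\to0$, we obtain the same limit for $S_x$. Stable convergence now follows from L\'evy's continuity theorem.
\end{proof}

\subsection{Truncation: proof of Lemma~\ref{lem:truncation}}\label{sec:truncation}
Here the implied constants do not depend on $\eps$, and $x$ is large in terms of $\eps$. We bound the sum of $g(n)$ over the integers $n\le x$ that are not good.

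By \eqref{eq:wirsing}, $N(u)\ll u$ for all $u>0$. So the integers $n\le x^{1-\delta}$ contribute $o(N(x))$. So do those divisible by the square of a prime $q>x^\eps$, since \eqref{eq:mertens} gives $\sum_{q>x^\eps}\sum_{k\ge2}g(q^k)N(x/q^k)\ll x^{1-\eps}$. Every remaining $n$ that is not good is of one of three types.

\begin{itemize}
\item $P(n)\le x^\eps$. We use the classical device of inserting $\log n=\sum_{p^k\|n}\log p^k$, which is at least $L/2$. By \eqref{eq:P} and \eqref{eq:mertens}, $\sum_{p^k\le u}g(p^k)\log p^k\ll u$. These $n$ therefore contribute at most
\[
\frac2L\sum_{P(m)\le x^\eps}g(m)\sum_{p^k\le x/m}g(p^k)\log p^k\ll\frac xL\,B(x^\eps)\ll\eps^\theta N(x).
\]

\item $P(n)>x^{1-\eps}$. These contribute at most $\sum_{m\le x^\eps}g(m)\pi_g(x/m)\ll xB(x^\eps)/L\ll\eps^\theta N(x)$.

\item $n=pqm$, where $q<p$ are primes in the same $I_j$ and neither divides $m$. Since $p<qx^\delta$ and $x^{1-\delta}<n\le x$, we have $x^{-\delta}\sqrt{x/m}<q<\sqrt{x/m}$. Given $m$ and $q$, the sum of $g(p)$ over $x^\eps<p\le x/(mq)$ is $\ll x/(mq\eps L)$. Given $m$, the sum of $g(q)/q$ over the admissible $q>x^\eps$ is at most $\theta\log(1+\delta/\eps)+o(1)\ll\delta/\eps$, by \eqref{eq:mertens}. The total is $\ll\delta\eps^{-2}xB(x)/L\ll\eps N(x)$.
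\end{itemize}
Adding the three bounds proves the lemma.\qed

\subsection{Lindeberg condition: proof of Lemma~\ref{lem:lindeberg}}
Let $d$ be the divisor function. We expand $\Sigma(u,y)^2$ and use orthogonality, Cauchy--Schwarz and $d(mn)\le d(m)d(n)$. For $y\le x$ this gives
\[
\EE|\Sigma(u,y)|^4\le\Big(\sum_{n\le u,\ P(n)\le y}d(n)g(n)\Big)^2\le u^2\prod_{p\le x}\Big(\sum_{k\ge0}\frac{(k+1)g(p^k)}{p^k}\Big)^2\ll u^2L^{4\theta},
\]
where the last step is \eqref{eq:mertens}. By \eqref{eq:wirsing} and hypothesis (b),
\[
\sum_p\EE|Z_p|^4\ll L^{2+2\theta}\sum_{p>x^\eps}a_p^4\ll\eps^{-5}L^{2\theta-3},
\]
which tends to $0$.\qed

\subsection{Bracket process: proof of Proposition~\ref{prop:bracket}}\label{sec:bracket}
Constants may now depend on $a$ and $b$. Put $y:=x^a$, and for $v\ge0$ and bounded $\phi$ define
\[
X(v):=e^{-v/2}\,\Sigma(e^v,y),\qquad D(v):=|X(v)|^2-V_\infty\EE|X(v)|^2,\qquad\Lambda_x(\phi):=L^{-\theta}\int_0^\infty\phi(v/L)D(v)\,dv .
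\]
Since $\EE V_\infty=1$, we have $\|D(v)\|_1\le2\EE|X(v)|^2$. Orthogonality and \eqref{eq:wirsing} give
\begin{equation}\label{eq:Xbounds}
\int_0^\infty\EE|X(v)|^2\,dv=B(y)\ll L^\theta,\qquad\EE|X(v)|^2\le e^{-v}N(e^v)\ll(1+v)^{\theta-1}.
\end{equation}

\paragraph{Step 1: exponential test functions.}
Let $\phi(u)=e^{-ku}$ with $k\ge1$ a fixed integer. Set $t:=x^{1/k}$, so that $2\sigma_t=1+k/L$, and $h_t(s):=(2\pi)^{-1}|\sigma_t+is|^{-2}$. The Fourier transform of $v\mapsto e^{-\sigma_tv}\Sigma(e^v,y)$ is $A_y(\sigma_t+is)/(\sigma_t+is)$. By Plancherel's theorem,
\[
\int_0^\infty e^{-kv/L}|X(v)|^2\,dv=\EE\big[|A_y(\sigma_t)|^2\big]\,m_{y,t}(h_t),
\]
and hence
\[
\Lambda_x(\phi)=L^{-\theta}\,\EE\big[|A_y(\sigma_t)|^2\big]\Big(m_{y,t}(h_t)-V_\infty\int_\RR h_t\Big).
\]
Here $\EE[|A_y(\sigma_t)|^2]\le B(y)\ll L^\theta$. Moreover $h_t\to h_\infty$ in $L^1(\RR)$, with $\int h_\infty=1$ and $m_\infty(h_\infty)=V_\infty$. Theorem~\ref{thm:chaos}(i) and \eqref{eq:contraction} now show that $\|\Lambda_x(\phi)\|_1\to0$.

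\paragraph{Step 2: a sharp cutoff.}
The first bound in \eqref{eq:Xbounds} gives $\|\Lambda_x(\phi)\|_1\ll\sup|\phi|$. By Weierstrass approximation in the variable $e^{-u}$, Step 1 therefore extends to every continuous $\phi$ with compact support. The second bound gives $\|\Lambda_x(\phi)\|_1\ll\int_0^\infty|\phi(u)|u^{\theta-1}du$. Approximating in this norm, we conclude that
\begin{equation}\label{eq:cutoff}
\|\Lambda_x(\phi_0)\|_1\to0\qquad\text{for}\quad\phi_0(u):=\frac{\mathbf 1_{[1-b,1-a]}(u)}{1-u}.
\end{equation}

\paragraph{Step 3: from primes to an integral.}
By \eqref{eq:wirsing} and \eqref{eq:cutoff}, it suffices to show that
\begin{equation}\label{eq:compare}
\frac{R_x-V_\infty\EE R_x}{x}=\sum_{x^a<p\le x^b}\frac{g(p)}p\,D(L-\log p)\qquad\text{and}\qquad\theta L^{\theta-1}\Lambda_x(\phi_0)=\theta\int_{aL}^{bL}D(L-u)\,\frac{du}u
\end{equation}
differ by $o(L^{\theta-1})$ in $L^1(\PP)$. Fix $\rho\in(0,1)$. If $x$ is large and $(1-b)L\le v\le v'\le v+\rho$, then \eqref{eq:wirsing} gives
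\[
\EE|X(v')-X(v)|^2\ll\rho^2e^{-v}N(e^v)+e^{-v}\big(N(e^{v+\rho})-N(e^v)\big)\ll\rho L^{\theta-1}.
\]
By Cauchy--Schwarz and \eqref{eq:Xbounds}, it follows that $\|D(v')-D(v)\|_1\ll\sqrt\rho\,L^{\theta-1}$.

Split $(aL,bL]$ into $O(L/\rho)$ intervals $J=(u_J,u_J']$ of length at most $\rho$. Since $\Ea(x)=o(x/\log x)$, partial summation gives, uniformly in $J$,
\[
\sum_{\log p\in J}\frac{g(p)}p=\theta\int_J\frac{du}u+o(1/L).
\]
In both expressions in \eqref{eq:compare}, replace $D(L-\cdot)$ on each $J$ by $D(L-u_J)$. The total weights are $O(1)$, so this costs $O(\sqrt\rho\,L^{\theta-1})$ in $L^1(\PP)$. The two resulting sums differ by $o(L^{\theta-1})$, because $\|D(L-u_J)\|_1\ll L^{\theta-1}$. Letting $x\to\infty$ and then $\rho\to0$ proves the proposition.\qed

\end{document}
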